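\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\ch}{\mathsf{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exceptional objects on Fano threefolds of genus 4}
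\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A prime Fano threefold of genus $g$ is a smooth complex Fano threefold $X$
with $\Pic X=\ZZ K_X$ and $(-K_X)^3=2g-2$, see \cite{IP}. If $g\ge 6$ is even,
then $X$ carries a rank $2$ vector bundle $\CU$, the Mukai bundle, such that
$(\CU,\CO_X)$ is an exceptional pair, see \cite{BKM}. So there is a
semiorthogonal decomposition $\D^b(X)=\langle\CA_X,\CU,\CO_X\rangle$, and the
category $\CA_X$, introduced in \cite{Ku}, is called the Kuznetsov component
of~$X$.

The remaining even genus is $g=4$. In this case $X\subset\PP^5$ is the
intersection of a uniquely determined quadric $Q$ with a cubic. If $Q$ is
smooth, one can take for $\CU$ the restriction of either spinor bundle; the
resulting category was studied by Kuznetsov and Perry \cite{KP}. Its numerical
Grothendieck group has rank $2$, and the Euler form on this group is definite.
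If $Q$ is singular, then $X$ is a triple cover of a smooth three-dimensional
quadric, and the two bundles degenerate to the pullback of the spinor bundle of
that quadric, which is not exceptional. It has been an open question whether
some other bundle, or some complex, can take its place; exceptional pairs on
these threefolds are the subject of \cite[Problem~23]{JS}.

We show that no such replacement exists, even if $\CO_X$ may be replaced as well.

\begin{theorem}\label{main}
Let $X$ be a prime Fano threefold of genus $4$ and let $Q\subset\PP^5$ be the
quadric containing it. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $Q$ is smooth;
\item[$(ii)$] $\D^b(X)$ contains an exceptional object of rank congruent to
$2$ modulo $4$;
\item[$(iii)$] there is a semiorthogonal decomposition
$\D^b(X)=\langle\CA,E_1,E_2\rangle$, with $E_1$, $E_2$ exceptional, such that
the quadratic form $\chi(x,x)$ on the numerical Grothendieck group $N(\CA)$ is
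definite;
\item[$(iv)$] there is a semiorthogonal decomposition
$\D^b(X)=\langle\CA,E_1,E_2\rangle$, with $E_1$, $E_2$ exceptional, such that
the Serre functor of $\CA$ acts on $N(\CA)$ with finite order.
\end{itemize}
\end{theorem}

Thus for singular $Q$ no exceptional object has the numerical class of a Mukai
bundle, and no exceptional pair has an orthogonal which is even numerically a
Kuznetsov component of genus $4$. The theorem concerns arbitrary complexes, with
no stability assumption. The obstruction is not visible in the numerical
Grothendieck group, since this group and its Euler form are the same for all
threefolds of genus~$4$.

We do not prove that for singular $Q$ there are no exceptional pairs at all.
The case left open is that of a pair in which neither rank is congruent to $2$
modulo~$4$. We know no such pair on any threefold of genus $4$, and
proposition~\ref{trace} gives a restriction on its orthogonal.

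An exceptional object on a Fano threefold restricts to a spherical object on an
anticanonical $K3$ surface. Polishchuk \cite{Po} and Nordskova and Van den Bergh
\cite{NV} studied exceptional collections by applying this to a very general
surface, which has Picard number~$1$. For our purpose such a surface gives no
obstruction: it lies on a smooth three-dimensional quadric and carries a
spherical bundle of rank $2$, whether or not $Q$ is singular. We use instead the
generic hyperplane section $S$ {\em through the vertex}\/ of $Q$. It has two
elliptic pencils, which the Galois group interchanges. The restriction of an
exceptional object is rigid and Galois invariant. By Mukai's lemma
\cite{Mu,HMS}, so are the Harder--Narasimhan factors of its cohomology sheaves.
On the other hand, a spherical class of rank $2$ modulo $4$ splits on $S$ into two
conjugate spherical classes. A rigid semistable sheaf in this class is an
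extension of two conjugate sheaves in one of the two possible orders, so it is
not invariant. An invariant rigid sheaf must contain both extensions equally
often, and this gives a parity condition on its Mukai vector.

Section~2 collects the general facts that we need. In section~3 we describe the
surface $S$, and in section~4 we prove the parity condition. In section~5 we
apply it to exceptional objects on $X$. In section~6 we consider exceptional
pairs and finish the proof of theorem~\ref{main}.

\section{Preliminaries}

Let $S$ be a projective $K3$ surface over $\C$, or over a field isomorphic to
$\C$. The Mukai vector of $G\in\D^b(S)$ is $v(G)=(r,c,s)$, where $r$ is the
rank, $c=c_1(G)$, and $s=r+\ch_2(G)$. We have
$\chi(G,G')=-\langle v(G),v(G')\rangle$, where
$$
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's,
$$
and $\Ext^p(G,G')=\Ext^{2-p}(G',G)^*$ by Serre duality. An object $G$ is called
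{\em rigid}\/ if $\Ext^1(G,G)=0$. For a nonzero rigid sheaf we have
$v(G)^2=-2\dim\Hom(G,G)<0$.

Stability means Gieseker stability with respect to a fixed polarization $H$;
slope stability is called $\mu$-stability. A stable sheaf has $v(G)^2\ge-2$.
If $G$ and $G'$ are nonisomorphic stable sheaves with the same reduced Hilbert
polynomial, then there are no nonzero morphisms between them in either
direction, so
\begin{equation}\label{pos}
\langle v(G),v(G')\rangle=\dim\Ext^1(G,G')\ge0 .
\end{equation}

\begin{theorem}[\cite{Kul}; see also {\cite[Chapter 10]{Hu}}]\label{exist}
For every ample $H$ and every $v=(r,c,s)\in\ZZ\oplus\Pic S\oplus\ZZ$ with $r>0$
and $v^2=-2$ there is a $\mu$-semistable torsion free sheaf on $S$ with Mukai
vector $v$.
\end{theorem}

We use the following form of Mukai's lemma, and include the proof.

\begin{lemma}[\cite{Mu,HMS}]\label{mukai}
Let $G'\xrightarrow{i}G\xrightarrow{p}G''\xrightarrow{e}G'[1]$ be a
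distinguished triangle in $\D^b(S)$ with $\Hom(G',G'')=0$. If $G$ is rigid,
then so are $G'$ and $G''$.
\end{lemma}

\begin{proof}
Take $a\in\Ext^1(G',G')$ and $b\in\Ext^1(G'',G'')$. Both $a[1]\circ e$ and
$e[1]\circ b$ lie in $\Ext^2(G'',G')=\Hom(G',G'')^*=0$. Hence $a$ and $b$
extend to a morphism from the triangle to its shift. The middle component
$G\to G[1]$ is zero, so $i[1]\circ a=0$ and $b\circ p=0$. Therefore
$a=e\circ a'$ and $b=b'[1]\circ e$ for some $a',b'\in\Hom(G',G'')=0$.
\end{proof}

Now let $X$ be a prime Fano threefold of genus $4$ and put $H=-K_X$. If
$E\in\D^b(X)$ has rank $r$ and $c_1(E)=dH$, we write
$$
v(E)=(r,dH,s),\qquad s=r+H\cdot\ch_2(E).
$$
This is the Mukai vector of the derived restriction $E_{|S}$ to any smooth
hyperplane section $S$. For an integral vector of this form we define its
{\em parity}\/ by
$$
\eps(r,dH,s)=r+d+s\in\ZZ/2 .
$$
Parity is additive.

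\begin{lemma}\label{res}
For $E,F\in\D^b(X)$ there is a distinguished triangle
$$
\RHom(F,E)^*[-3]\cong\RHom(E,F(-H))\to\RHom(E,F)\to\RHom(E_{|S},F_{|S}).
$$
In particular, if $E$ is exceptional, then $E_{|S}$ is rigid and $v(E)^2=-2$.
\end{lemma}

\begin{proof}
Tensor the sequence $0\to\CO_X(-H)\to\CO_X\to\CO_S\to0$ by $F$, apply
$\RHom(E,-)$, and use Serre duality on $X$. If $F=E$ is exceptional, the last
term of the triangle is $\C\oplus\C[-2]$.
\end{proof}

For $v=(r,dH,s)$ the condition $v^2=-2$ means that
\begin{equation}\label{root}
rs=3d^2+1.
\end{equation}

\begin{lemma}\label{arith}
Let $v=(r,dH,s)$ satisfy $v^2=-2$. Then
$$
\eps(v)=1\iff\text{$r$ and $s$ are even}\iff r\equiv2\pmod 4 ,
$$
and in this case $d$ is odd.
\end{lemma}

\begin{proof}
If $d$ is even, then $r$ and $s$ are odd by \eqref{root}, and all three
conditions fail. If $d$ is odd, then $rs\equiv4\pmod8$. So either
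$r\equiv s\equiv2\pmod4$, and all three conditions hold, or one of $r$, $s$ is
odd and the other is divisible by $4$, and all three fail.
\end{proof}

Finally, exceptional objects deform with the variety.

\begin{theorem}[see \cite{Li,BOR}]\label{deform}
Let $\mathcal{X}\to T$ be a smooth projective morphism of complex varieties and
let $E$ be an exceptional object on the fiber over a closed point $t$. Then
there are a connected \'etale neighbourhood $T'\to T$ of $t$ and a perfect
complex on $\mathcal{X}\times_TT'$ which extends $E$ and is exceptional on
every fiber.
\end{theorem}

\section{Hyperplane sections through the vertex}

Assume that $X=Q\cap F$, where $F$ is a cubic and $Q$ is singular. Since $X$ is
smooth, $F$ does not meet the singular locus of $Q$. Hence this locus is a
single point $o\notin X$, and $Q$ is the cone with vertex $o$ over a smooth
quadric $Q_0\subset\PP^4$. The projection from $o$ is a finite morphism
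$\pi:X\to Q_0$ of degree~$3$.

We keep $Q$ fixed and denote by $T$ the open subset of $|\CO_{\PP^5}(3)|$ formed
by the cubics for which $Q\cap F$ is a smooth threefold. For a hyperplane
$h\subset\PP^4$ put
$$
S_h=\pi^{-1}(Q_0\cap h)=X\cap\langle o,h\rangle .
$$
For general $h$ we have $Q_0\cap h\cong\PP^1\times\PP^1$, and $S_h$ is a smooth
$K3$ surface by the Bertini theorem. The pullbacks $A$ and $B$ of the two
rulings satisfy
$$
A^2=B^2=0,\qquad A\cdot B=3,\qquad H=A+B .
$$

\begin{lemma}\label{picard}
Fix $h$ such that $Q_0\cap h$ is smooth. For very general $F\in T$ the surface
$S_h$ is smooth and has Picard number $2$.
\end{lemma}

\begin{proof}
The quadric $Q'=Q\cap\langle o,h\rangle$ has rank $4$ in
$\langle o,h\rangle\cong\PP^4$. Every cubic form on this hyperplane extends to
$\PP^5$, so $S_h$ is a very general cubic section of $Q'$. In particular it is
smooth.

Cubic sections of $Q'$ form a projective space of dimension $35-5-1=29$.
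Quadrics of rank $4$ form a $13$-dimensional orbit of $\mathsf{PGL}_5$, so the
stabilizer of $Q'$ has dimension $11$. A smooth cubic section lies on no other
quadric, hence two such sections are isomorphic as polarized surfaces only if
they lie in one orbit of this stabilizer. Thus their image in the
$19$-dimensional moduli space of $K3$ surfaces of degree $6$ has dimension at
least $18$. The surfaces of Picard number at least $3$ lie in a countable union
of subvarieties of dimension at most $17$, see \cite{Hu}, and the lemma follows.
\end{proof}

Until the end of section 4 we assume that $F$ is very general in this sense.
Let $K$ be the function field of the projective space of hyperplanes in $\PP^4$,
and let $\bar K$ be its algebraic closure; as an abstract field it is isomorphic
to $\C$. From now on $S$ denotes the geometric generic fiber of the family
$\{S_h\}$. It is a smooth hyperplane section of $X_{\bar K}$ and is defined
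over $K$, so $\Gal(\bar K/K)$ acts on the scheme $S$.

\begin{lemma}\label{galois}
We have $\Pic S=\ZZ A\oplus\ZZ B$, and there is an element
$\sigma\in\Gal(\bar K/K)$ which interchanges $A$ and $B$.
\end{lemma}

\begin{proof}
The specialization of Picard groups of $K3$ surfaces is injective, so $\Pic S$
has rank $2$ by lemma~\ref{picard}. Intersecting with $A$ and $B$ we see that
any $D\in\Pic S$ has the form $(aA+bB)/3$ with $a,b\in\ZZ$. Since $D^2=2ab/3$
is an integer, $3$ divides $a$ or $b$. So if $D\notin\ZZ A\oplus\ZZ B$, then
$A/3$ or $B/3$ lies in $\Pic S$. This class has square $0$ and degree~$1$. By
Riemann--Roch it is effective, hence it is the class of a line. But a line on a
$K3$ surface has square $-2$, a contradiction.

The pairs $(\ell,h)$, where $\ell\subset Q_0\cap h$ is a line, form a
$\PP^2$-bundle over the variety of lines on $Q_0$, which is $\PP^3$. So the
variety of such pairs is irreducible, and the scheme of lines on the generic
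hyperplane section of $Q_0$ is irreducible over $K$. Therefore the Galois group
permutes its two geometric components transitively.
\end{proof}

\section{Invariant rigid sheaves}

The pullback $\sigma^*$ is a semilinear autoequivalence of the category of
coherent sheaves on $S$. It preserves Hilbert polynomials with respect to $H$,
hence it preserves stability. On Mukai vectors it acts by
$$
(r,aA+bB,s)\mapsto(r,bA+aB,s).
$$
So the invariant vectors are exactly the vectors $(r,dH,s)$, for which parity
is defined. We call an object $G\in\D^b(S)$ {\em invariant}\/ if
$\sigma^*G\cong G$.

Put $\delta=(0,A-B,0)$. This vector is orthogonal to all invariant vectors, and
$\delta^2=-6$. For a Mukai vector $u=(r,aA+bB,s)$ we put $n=a-b\in\ZZ$ and
$\bar u=(r,\frac{a+b}2H,s)$. Then
\begin{equation}\label{proj}
u=\bar u+\tfrac n2\,\delta,\qquad u^2=\bar u^2-\tfrac32\,n^2 .
\end{equation}
The Hilbert polynomial of a sheaf with Mukai vector $u$ is
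$3rk^2+3(a+b)k+r+s$. Hence two nonzero sheaves have the same reduced Hilbert
polynomial if and only if their vectors $\bar u$ are positive multiples of each
other.

\begin{lemma}\label{stable}
Let $G$ be a stable sheaf on $S$ whose Mukai vector $v=(r,dH,s)$ is invariant
and satisfies $v^2=-2$. Then $\eps(v)=0$.
\end{lemma}

\begin{proof}
By \eqref{root} we have $r>0$ and $\gcd(r,d)=1$. Assume that $\eps(v)=1$. By
lemma~\ref{arith} the numbers $r$ and $s$ are even and $d$ is odd, so the vector
$$
u=\frac{v+\delta}2=\Big(\frac r2,\ \frac{d+1}2A+\frac{d-1}2B,\ \frac s2\Big)
$$
is integral, and $u^2=(-2-6)/4=-2$. By theorem~\ref{exist} there is a
$\mu$-semistable sheaf $G'$ with $v(G')=u$. It has rank $r/2$ and degree $3d$.

By lemma~\ref{galois} the degree of every sheaf on $S$ is divisible by $3$.
Since $d$ is coprime to $r/2$, no sheaf of smaller positive rank has the same
slope as $G'$. Hence $G'$ is $\mu$-stable, and therefore stable. It has the same
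reduced Hilbert polynomial as $G$, because $\bar u=v/2$, and it is not isomorphic
to $G$. But $\langle u,v\rangle=-1$, which contradicts \eqref{pos}.
\end{proof}

The next lemma is a standard consequence of Mukai's lemma, cf.\ \cite{HMS}.

\begin{lemma}\label{factors}
If $G$ is a rigid semistable sheaf, then the Mukai vector of every
Jordan--H\"older factor of $G$ has square $-2$.
\end{lemma}

\begin{proof}
We work in the abelian category of semistable sheaves with the reduced Hilbert
polynomial of $G$, and use induction on the length. Choose a stable subobject
$G_1\subset G$, and let $G'\subset G$ be the largest subobject all of whose
factors are isomorphic to $G_1$. By maximality $\Hom(G',G/G')=0$, so $G'$ and
$G/G'$ are rigid by lemma~\ref{mukai}. Thus $v(G')^2<0$, and hence $v(G_1)^2<0$.
As this number is even and at least $-2$, it equals $-2$. The remaining factors
are those of $G/G'$.
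\end{proof}

\begin{proposition}\label{semistable}
If $G$ is an invariant rigid semistable sheaf on $S$, then $\eps(v(G))=0$.
\end{proposition}

\begin{proof}
We may assume that $G\ne0$, so that $v(G)^2<0$. Let $w$ be the positive real
multiple of $v(G)$ with $w^2=-1/2$. Let $u$ be the Mukai vector of a
Jordan--H\"older factor of $G$. Then $\bar u$ is a positive multiple of $w$, so
$\bar u^2<0$. By lemma~\ref{factors} and \eqref{proj} we have
$\bar u^2=-2+\frac32n^2$, hence $|n|\le1$. Therefore $u$ is one of the vectors
$$
u_0=2w,\qquad u_+=w+\tfrac12\delta,\qquad u_-=w-\tfrac12\delta .
$$
They have square $-2$, and
$$
\langle u_0,u_\pm\rangle=-1,\qquad\langle u_+,u_-\rangle=1 .
$$
By \eqref{pos}, two factors with the same Mukai vector are isomorphic, and
$u_0$ cannot occur together with $u_+$ or $u_-$. If $u_0$ occurs, then $v(G)$ is
an integer multiple of $u_0$, and lemma~\ref{stable} gives the claim.

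Assume that $u_0$ does not occur. Since $G$ is invariant, both $u_+$ and $u_-$
occur, and the corresponding factors $G_+$ and $G_-$ are interchanged by
$\sigma^*$. We have
$$
\Ext^1(G_\pm,G_\pm)=0,\qquad\dim\Ext^1(G_\pm,G_\mp)=1 .
$$
Let $\CC$ be the category of semistable sheaves all of whose Jordan--H\"older
factors are isomorphic to $G_+$ or $G_-$. It is an abelian category of finite
length, closed under extensions of sheaves. Let $P_\pm\in\CC$ be the nonsplit
extensions
$$
0\to G_\mp\to P_\pm\to G_\pm\to0 .
$$
They are unique up to isomorphism, so $\sigma^*$ interchanges them.

We claim that $P_+$ and $P_-$ are projective and injective in $\CC$. The spaces
$\Hom(P_+,G_+)$ and $\Hom(G_-,P_+)$ are one-dimensional, while
$$
\Hom(G_+,P_+)=\Hom(P_+,G_-)=0,
$$
because the extension does not split. So by Serre duality, for either sign,
$$
\chi(P_+,G_\pm)=1-\dim\Ext^1(P_+,G_\pm).
$$
On the other hand, $\chi(P_+,G_\pm)=-\langle u_++u_-,u_\pm\rangle=1$. Hence
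$\Ext^1(P_+,G_\pm)=0$, and by duality $\Ext^1(G_\pm,P_+)=0$. This proves the
claim for $P_+$, and the argument for $P_-$ is the same.

Next, every object of $\CC$ is a direct sum of copies of $P_+$, $P_-$, $G_+$,
and $G_-$. Indeed, take an object which is not semisimple, and choose a
nonsemisimple subquotient $M$ of it of minimal length. Then $M$ has only one
maximal subobject, since otherwise it would be a sum of two semisimple
subobjects. It also has only one simple subobject, since otherwise it would
embed into a direct sum of two semisimple quotients. The maximal subobject is
semisimple, hence simple. So $M$ has length $2$ and is isomorphic to $P_+$ or
$P_-$. Being a projective subquotient, $M$ is a subobject of the given object,
and being injective, it is a direct summand. We conclude by induction on the
length.

In particular,
$$
G\cong P_+^{\oplus a_+}\oplus P_-^{\oplus a_-}\oplus
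G_+^{\oplus b_+}\oplus G_-^{\oplus b_-}.
$$
The four sheaves are indecomposable and pairwise nonisomorphic. Since $G$ is
invariant, the Krull--Schmidt theorem gives $a_+=a_-$ and $b_+=b_-$. Since $G$
is rigid and $\Ext^1(G_+,G_-)\ne0$, we have $b_+b_-=0$. Hence $b_+=b_-=0$ and
$$
v(G)=2a_+(u_++u_-).
$$
This is an even multiple of an integral invariant vector, so its parity is zero.
\end{proof}

\begin{corollary}\label{complex}
If $G\in\D^b(S)$ is invariant and rigid, then $\eps(v(G))=0$.
\end{corollary}

\begin{proof}
We have $\Hom(\tau_{\le i}G,\tau_{>i}G)=0$ for all $i$. Applying
lemma~\ref{mukai} repeatedly to the truncation triangles, we see that all
cohomology sheaves of $G$ are rigid. Filter each of them by the dimension of
support, and then filter each pure quotient by its Harder--Narasimhan
filtration. At every step there are no nonzero morphisms from the subsheaf to the
quotient. So by lemma~\ref{mukai} again, all the resulting semistable sheaves
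are rigid. They are invariant, because these constructions commute with
$\sigma^*$. The vector $v(G)$ is the sum of their Mukai vectors with signs, so
proposition~\ref{semistable} applies.
\end{proof}

\section{Exceptional objects}

We now drop the generality assumption on the cubic.

\begin{theorem}\label{parity}
Let $X$ be any prime Fano threefold of genus $4$ lying on a singular quadric,
and let $E\in\D^b(X)$ be exceptional. Then $\eps(v(E))=0$. Equivalently, the
rank of $E$ is not congruent to $2$ modulo $4$.
\end{theorem}

\begin{proof}
Apply theorem~\ref{deform} to the family of threefolds $Q\cap F$, $F\in T$. The
numbers $r$, $d$, and $s$ of the deformed object are constant on $T'$. The image
of $T'$ is a nonempty open subset of the irreducible variety $T$, so it contains
a point satisfying the conclusion of lemma~\ref{picard}. Therefore we may assume
that $X$ corresponds to such a point.

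Let $S$ be the surface of lemma~\ref{galois}, and let $G$ be the derived pullback
of $E$ along the natural morphism $S\to X$. This morphism is invariant under
$\Gal(\bar K/K)$, hence $G$ is invariant. On the other hand, $G$ is the
restriction to $S$ of the exceptional object $E_{\bar K}$ on $X_{\bar K}$, hence
it is rigid by lemma~\ref{res}. Since $v(G)=v(E)$, corollary~\ref{complex} gives
$\eps(v(E))=0$. The statement about the rank follows from lemmas~\ref{res}
and~\ref{arith}.
\end{proof}

\section{Application: Kuznetsov components}

In this section $X$ is an arbitrary prime Fano threefold of genus $4$. Let
$(E_1,E_2)$ be an exceptional pair, so that $\Ext^\bullet(E_2,E_1)=0$, and write
$\D^b(X)=\langle\CA,E_1,E_2\rangle$. The numerical Grothendieck group $N(X)$ has
rank $4$. If $e_i\in N(X)$ is the class of $E_i$, then
$$
N(\CA)=\{x\in N(X)\mid\chi(e_1,x)=\chi(e_2,x)=0\}
$$
is a lattice of rank $2$ on which $\chi$ is nondegenerate. The Serre functors
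induce isometries $\sfS$ of $N(X)$ and $\sfS_\CA$ of $N(\CA)$, characterized by
the identities $\chi(x,y)=\chi(y,\sfS x)$ and $\chi(x,y)=\chi(y,\sfS_\CA x)$ on
the respective lattices. Taking determinants of Gram matrices we get
$\det\sfS_\CA=1$. In particular, $\sfS_\CA$ and $\sfS_\CA^{-1}$ have the same
trace, which we denote by $t$.

Write $v(E_i)=(r_i,d_iH,s_i)$ and put $m=\chi(e_1,e_2)$. By lemma~\ref{res},
\begin{equation}\label{m}
m=-\langle v(E_1),v(E_2)\rangle=r_1s_2+r_2s_1-6d_1d_2 .
\end{equation}

\begin{lemma}\label{formula}
We have
$$
t=2+3r_1^2+3r_2^2-m\big(m+3r_1r_2+6(r_2d_1-r_1d_2)\big).
$$
\end{lemma}

\begin{proof}
The projection of $N(X)$ onto $N(\CA)$ along $e_1$ and $e_2$ is
$$
\sfL(x)=x-\chi(e_1,x)e_1-\chi(e_2,x)e_2+m\chi(e_2,x)e_1 .
$$
For $x,y\in N(\CA)$ we have
$\chi(\sfL\sfS^{-1}y,x)=\chi(\sfS^{-1}y,x)=\chi(x,y)$. Hence $\sfS_\CA^{-1}$ is
the restriction of $\sfL\sfS^{-1}$ to $N(\CA)$. The image of $\sfL\sfS^{-1}$
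lies in $N(\CA)$, so $t$ is the trace of this operator on $N(X)$. Since
$\sfS^{-1}x=-x(H)$ and the twist by $H$ is unipotent, we get
$$
t=-4+\chi(e_1,e_1(H))+\chi(e_2,e_2(H))-m\chi(e_2,e_1(H)).
$$
By lemma~\ref{res} we have
$\chi(x,y(H))=\chi(x,y)-\langle v(x),v(y(H))\rangle$, and the twist by $H$ takes
$(r,dH,s)$ to $(r,(d+r)H,s+6d+3r)$. Therefore
$$
\chi(e_i,e_i(H))=3+3r_i^2,\qquad
\chi(e_2,e_1(H))=m+3r_1r_2+6(r_2d_1-r_1d_2).
$$
Substituting, we obtain the formula.
\end{proof}

\begin{proposition}\label{trace}
Assume that neither $r_1$ nor $r_2$ is congruent to $2$ modulo~$4$. Then
$t\equiv4\pmod6$, and $\sfS_\CA$ has infinite order.
\end{proposition}

\begin{proof}
By \eqref{root} we have $s_i\equiv r_i\not\equiv0\pmod3$. So
$m\equiv2r_1r_2\not\equiv0\pmod3$ by \eqref{m}, and lemma~\ref{formula} gives
$t\equiv2-m^2\equiv1\pmod3$. Further,
$$
t\equiv r_1+r_2+m(m+r_1r_2),\qquad m\equiv r_1s_2+r_2s_1\pmod2 .
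$$
If $r_1$ and $r_2$ are odd, then $t\equiv m(m+1)\equiv0\pmod 2$. If both are even,
then $m$ is even, and so is $t$. If exactly one of them, say $r_j$, is even, then
$s_j$ is odd by lemma~\ref{arith}; hence $m$ is odd and $t$ is again even. Thus
$t\equiv4\pmod6$.

Suppose that $\sfS_\CA$ has finite order. Then $|t|\le2$, hence $t=-2$ and
$\sfS_\CA=-1$. For all $x,y\in N(\CA)$ lemma~\ref{res} now gives
$$
\langle v(x),v(y)\rangle=-\chi(x,y)-\chi(y,x)=0 .
$$
The Mukai pairing on the three-dimensional space of rational vectors $(r,dH,s)$
is nondegenerate, so it has no isotropic planes. Therefore $N(\CA)\otimes\QQ$
meets the kernel of $v$ nontrivially. This kernel is spanned by the class of the
structure sheaf of a point $p$. But $\chi(E_1,\CO_p)=r_1\ne0$ by \eqref{root},
a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
$(i)\Rightarrow(iii)$. Let $\CS$ be a spinor bundle on $Q$, of rank $2$ and with
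$c_1=-H$. Then $(\CS_{|X},\CO_X)$ is an exceptional pair, see \cite{KP}. Its
Mukai vectors are $(2,-H,2)$ and $(1,0,1)$. So $m=4$, and lemma~\ref{formula}
gives $t=17-16=1$. Hence $\sfS_\CA$ has order $6$ and no real eigenvalues. The
symmetric form
$$
\chi(x,y)+\chi(y,x)=\chi(y,(1+\sfS_\CA)x)
$$
on $N(\CA)$ is then nondegenerate and invariant under a rotation of order $6$,
so it is definite.

$(iii)\Rightarrow(iv)$. The isometry group of a definite lattice is finite.

$(iv)\Rightarrow(ii)$. This follows from proposition~\ref{trace}.

$(ii)\Rightarrow(i)$. This follows from theorem~\ref{parity}.
\end{proof}

\end{document}
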